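\documentclass[letterpaper, twoside, 10pt, leqno]{amsart}
\usepackage{amssymb, mathtools}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{pdef}{Definition}[section]
\theoremstyle{plain}
\newtheorem{pmain}{Theorem}
\renewcommand{\thepmain}{\Alph{pmain}}
\newtheorem{pmaincor}[pmain]{Corollary}
\newtheorem{plem}[pdef]{Lemma}
\newtheorem{pprop}[pdef]{Proposition}
\theoremstyle{remark}
\newtheorem{prmrk}[pdef]{Remark}
\newtheorem{pwarn}[pdef]{Warning}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\VR}{\mathrm{W}^{\mathrm{R}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Measured foliations at infinity]{The non-uniqueness and non-filling \\ of measured foliations at infinity \\ for quasi-Fuchsian 3-manifolds}
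\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schwarzian derivatives at the two ends of a quasi-Fuchsian 3-manifold define a pair of measured foliations, the counterpart at infinity of the pair of bending laminations. Schlenker asked whether this pair determines the manifold and whether it always fills. We answer both questions in the negative. In every genus, and arbitrarily close to the Fuchsian locus, there is an open set of manifolds each of which shares its foliations with a non-isometric manifold. In every sufficiently large genus, there is a non-Fuchsian manifold whose two foliations have isotopic closed leaves. The first result comes from an unstable critical point of renormalized volume plus extremal length.
\end{abstract}
\maketitle

\section{Introduction}

A quasi-Fuchsian $3$-manifold has infinite volume, but a finite \emph{renormalized volume} can be extracted from the asymptotics along an equidistant foliation of its ends. This invariant was studied by Takhtajan and Teo~\cite{TT03} and by Krasnov and Schlenker~\cite{KS08}, building on Epstein's surfaces~\cite{Eps84}. Lee~\cite{Lee23} renormalized the $\mathrm{PSL}_2(\C)$-Chern-Simons invariant by using frames that are \emph{constant} along the foliation, and obtained the renormalized $\mathrm{W}$-volume as the real part of a complex volume. In such a frame the flat connection of an end splits into a growing, a bounded, and a decaying part. The divergent terms in~\cite{Lee23} come from the growing part. This paper is concerned with the decaying part, which is the Schwarzian derivative of the end.

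The horizontal foliations of the two Schwarzian derivatives are the \emph{measured foliations at infinity} $\lambda(M) = (\lambda_+(M), \lambda_-(M))$ of the manifold $M$. Schlenker~\cite{Sch17, Sch20} showed that they are related to renormalized volume as the bending laminations are related to the dual volume of the convex core. The bending laminations are now well understood. Bonahon and Otal~\cite{BO04} determined which pairs occur; in particular, the pair of a non-Fuchsian manifold always fills the surface. Bonahon~\cite{Bon05} proved uniqueness for small bending, and Dular and Schlenker~\cite{DS24} proved that the pair always determines the manifold. They have recently done the same for the induced metric on the boundary of the convex core~\cite{DS26}. See~\cite{Sch25} for a survey of such problems.

The analogy led Schlenker to the following two questions (see~\cite{Sch17, Sch20, CM24}).
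\begin{enumerate}
\item[(1)] Does the pair $\lambda(M)$ determine a non-Fuchsian manifold $M$?
\item[(2)] Does the pair $\lambda(M)$ fill whenever $M$ is not Fuchsian?
\end{enumerate}
The earlier results known to us are positive, and they concern manifolds close to the Fuchsian locus. Choudhury~\cite{Cho21} showed that sufficiently small multiples of a filling pair of arational foliations are realized there, and uniquely so. Choudhury and Markovi\'c~\cite{CM24} realized small multiples of every filling pair, and answered~(2) affirmatively in a neighborhood of the Fuchsian locus. We show that both questions have negative answers.

In Section~\ref{S:variation}, we recall the formula that expresses the first variation of renormalized volume as a pairing of the growing and decaying parts. As Schlenker observed, the formula identifies the manifolds having prescribed foliations with the critical points of renormalized volume plus half the extremal length. In Section~\ref{S:instability}, we find critical points that are not local minima. This gives the first result.

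\begin{pmain} \label{M:A}
Let $S$ be a closed oriented surface of genus $g \ge 2$, and let $\mathcal{U}$ be any neighborhood of the Fuchsian locus in the quasi-Fuchsian space $\QF(S)$. Then there is a nonempty open set $\mathcal{O} \subseteq \mathcal{U}$ with the following property. For every $M \in \mathcal{O}$, the pair $\lambda(M)$ fills, and there is $M' \in \mathcal{U}$ such that
\begin{align*}
\lambda(M') = \lambda(M) \quad \text{and} \quad M' \text{ is not isometric to } M.
\end{align*}
\end{pmain}

\noindent Near the Fuchsian locus, the two Schwarzian derivatives are opposite to first order. The point of the proof is that their sum does not vanish to second order. This lets us give them multiple zeros at different places, where extremal length is flat in one end and has an indefinite second variation in the other. Second variations of sums of extremal lengths were used earlier by Markovi\'c, Sagman, and Smillie~\cite{MSS22} to produce unstable minimal surfaces.

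In Section~\ref{S:leaves}, we use the same relation between the two ends in a different way: the sum of the Schwarzian derivatives is constrained, while their difference is almost arbitrary. This gives the second result.

\begin{pmain} \label{M:B}
For every sufficiently large $g$, there is a non-Fuchsian $M \in \QF(S)$, with $S$ of genus $g$, such that $\lambda_+(M)$ and $\lambda_-(M)$ contain cylinders of closed leaves with isotopic core curves. In particular, $\lambda(M)$ does not fill.
\end{pmain}

\begin{pmaincor} \label{M:C}
For every sufficiently large $g$, the map $\lambda \colon \QF(S) \to \MF(S)^2$ has an infinite fiber consisting of non-Fuchsian manifolds.
\end{pmaincor}

\noindent The infinitely many points that we exhibit in Corollary~\ref{M:C} differ only by their markings, whereas Theorem~\ref{M:A} gives non-isometric manifolds.

\subsubsection*{Notations and conventions}

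We write $\T(S)$ for the Teichm\"uller space and $\MF(S)$ for the space of measured foliations. We identify $\QF(S)$ with $\T(S) \times \T(S)$, so that the conformal boundary of $(X, Y)$ consists of $X$ and the mirror image of $Y$. The Fuchsian locus is the diagonal. A differential on the mirror image of $Y$ is regarded as one on $Y$ by complex conjugation, which does not change its horizontal foliation.

The hyperbolic metric is written $\rho \, |\dd z|^2 = e^{2\sigma} |\dd z|^2$. Its area form is $\dd a$, and its Laplacian $\Delta$ is negative semidefinite. Integrals without an indicated measure are taken against $\dd x \, \dd y$. Derivatives in complex variables are Wirtinger derivatives. A pair $(f_+, f_-)$ \emph{fills} iff $i(f_+, f) + i(f_-, f) > 0$ for every nonzero $f \in \MF(S)$.

\section{Variation of renormalized volume} \label{S:variation}

\subsection{Setup}

Let $M = \mathbb{H}^3 / \Gamma$ be quasi-Fuchsian, and let $\Omega_\pm$ be the two components of the domain of discontinuity of $\Gamma$.

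\begin{pdef}
Let $q_\pm(M)$ be the holomorphic quadratic differential on $\Omega_\pm / \Gamma$ given by the Schwarzian derivative of a conformal map from $\Omega_\pm$ onto the unit disc. The \emph{measured foliations at infinity} are the horizontal foliations $\lambda_\pm(M) = \hor q_\pm(M)$.
\end{pdef}

\begin{pwarn}
Some authors, e.g.~\cite{BBB19}, use the Schwarzian derivative of the inverse map, which is $-q_\pm$. Our sign is the one for which Schlenker's variational formula (Proposition~\ref{P:critical}) holds.
\end{pwarn}

For large $r$, let $C_r \subseteq M$ be the compact submanifold bounded by the leaves of the Epstein foliation. This is the equidistant foliation whose induced metrics $\mathrm{I}_r$ are such that $4 e^{-2r} \mathrm{I}_r$ tends to the hyperbolic metric of the conformal boundary. Let $\bar{H}$ be the trace of the Weingarten map of $\partial C_r$, which is negative. Put
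\begin{align*}
\mathrm{W}(C_r) = \mathrm{Vol}(C_r) + \frac{1}{4} \int_{\partial C_r} \bar{H} \, \dd a_r, \qquad \VR(M) = \mathrm{W}(C_r) + \pi r \chi(\partial C_r).
\end{align*}
The second quantity does not depend on $r$, and it is a smooth function on $\QF(S)$ that vanishes on the Fuchsian locus~\cite{KS08}. It is the real part of the renormalized complex volume (Corollary~C of~\cite{Lee23}).

\subsection{Description from infinity}

The following formula is known~\cite{TT03, KS08}. We derive it in the constant frames of~\cite{Lee23}, which also fixes our signs.

\begin{pprop} \label{P:variation}
If the two boundary surfaces are varied by Beltrami differentials $\mu_+$ and $\mu_-$, then
\begin{align}
\dd \VR (\mu_+, \mu_-) = - \re \int q_+ \mu_+ - \re \int q_- \mu_-. \label{E:variation}
\end{align}
\end{pprop}
\begin{proof}
Let $(\alpha^1, \alpha^2, \alpha^3)$ be a local oriented orthonormal coframe, with $\alpha^3 = \dd r$ near $\partial C_r$. Let $(\omega^1, \omega^2, \omega^3) = (\omega^3_2, \omega^1_3, \omega^2_1)$ be its Levi-Civita connection forms. The forms $\omega^j + i \alpha^j$ make up the flat connection of $M$.

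Regard a deformation as a family of metrics on a fixed compact manifold $C_r$, and identify the frame bundles in a way that preserves the unit normal of the boundary. Differentiating the structure equations shows that the derivative of the volume form is $-\frac12 \dd \sum_j \alpha^j \wedge \dot{\omega}^j$. On the boundary, put $\alpha = \alpha^1 + i \alpha^2$ and $\nu = \omega^1_3 + i \omega^2_3$. Then $\omega^1 + i \omega^2 = i \nu$ and $\bar{H} \, \dd a_r = \re (i \bar{\alpha} \wedge \nu)$, so
\begin{align}
\dot{\mathrm{W}} = \frac14 \re \int_{\partial C_r} i \left( \dot{\bar{\alpha}} \wedge \nu - \bar{\alpha} \wedge \dot{\nu} \right). \label{E:boundary}
\end{align}

Now take the frame constant along the foliation. By the formulas for equidistant surfaces,
\begin{align*}
\alpha = \tfrac12 (e^r \theta + e^{-r} \theta^*), \qquad \nu = \tfrac12 (e^r \theta - e^{-r} \theta^*),
\end{align*}
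where $\theta$ and $\theta^*$ do not depend on $r$. For the Epstein foliation we may take $\theta = e^\sigma \dd z$, and then $\theta^* = \theta + 2 e^{-\sigma} \bar{q} \, \dd \bar{z}$~\cite{Eps84, KS08}. The terms of order $e^{\pm 2r}$ in~\eqref{E:boundary} cancel. Also $\int \bar{\theta} \wedge \theta^* = \int \bar{\theta} \wedge \theta$ is constant by the Gauss-Bonnet theorem. Hence each end contributes
\begin{align*}
\frac18 \re \int i \left( \bar{\theta} \wedge \dot{\theta}^* - \overline{\theta^*} \wedge \dot{\theta} \right) = - \frac14 \re \int i \, \overline{\theta^*} \wedge \dot{\theta}.
\end{align*}
Write $\dot{\theta} = e^\sigma (\beta \, \dd z + \mu \, \dd \bar{z})$. The term containing $\beta$ is a multiple of the variation of area, so it vanishes. The other term is $- \re \int q \mu$.
\end{proof}

\begin{plem} \label{L:Fuchsian}
Let $X_t$ be the deformation of $X$ by $t \mu$, where $\mu$ is a harmonic Beltrami differential and $t$ is real. Then
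\begin{align*}
q_\pm(X_t, X) = \mp \frac{t}{2} \rho \bar{\mu} + O(t^2), \qquad \VR(X_t, X) = \frac{t^2}{4} \int_X \rho |\mu|^2 + O(t^3).
\end{align*}
\end{plem}
\begin{proof}
The formula for $q_-$ is the theorem of Ahlfors and Weill~\cite{AW62}. The formula for $q_+$ follows, since $q_+(X, Y) = q_-(Y, X)$ and both vanish when $X = Y$. Now integrate~\eqref{E:variation}.
\end{proof}

\subsection{Extremal length and critical points}

For $X \in \T(S)$ and $f \in \MF(S)$, there is a unique holomorphic quadratic differential $q_{X,f}$ on $X$ with horizontal foliation $f$~\cite{HM79}. The \emph{extremal length} is $\ext_X(f) = \int_X |q_{X,f}|$. It is continuous in $(X, f)$ and homogeneous of degree two in $f$~\cite{Ker80}. The map $\hor$ is continuous as well. We use two further facts.

\begin{pprop} \label{P:ext}
The following two hold.
\begin{enumerate}
\item[(a)] \textup{(Gardiner~\cite{Gar84})} The function $X \mapsto \ext_X(f)$ is $C^1$, with differential $\mu \mapsto 2 \re \int q \mu$, where $q = q_{X,f}$. If a quasiconformal diffeomorphism $X \to X'$ respects the markings and has Beltrami coefficient $\mu$, then
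\begin{align}
\ext_{X'}(f) - \ext_X(f) \le 2 \int_X \frac{\re (q \mu) + |q| |\mu|^2}{1 - |\mu|^2}. \label{E:Dirichlet}
\end{align}
\item[(b)] \textup{(Gardiner and Masur~\cite{GM91})} If $q_0 \ne 0$ is a holomorphic quadratic differential on $X_0$, then the pair $(\hor (-q_0), \hor q_0)$ fills, and $X_0$ is the unique minimum point of $X \mapsto \ext_X(\hor(-q_0)) + \ext_X(\hor q_0)$.
\end{enumerate}
\end{pprop}

For a pair $f = (f_+, f_-)$, define functions on $\QF(S)$ by
\begin{align*}
E_f(X, Y) = \ext_X(f_+) + \ext_Y(f_-), \qquad F_f = \VR + \tfrac12 E_f.
\end{align*}
Propositions~\ref{P:variation} and~\ref{P:ext} give the following observation of Schlenker~\cite{Sch17}.

\begin{pprop} \label{P:critical}
We have $\lambda(M) = f$ iff $M$ is a critical point of $F_f$.
\end{pprop}

The next lemma reduces Theorem~\ref{M:A} to an instability statement. The existence part of its proof is a variant of the realization theorem of~\cite{CM24}.

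\begin{plem} \label{L:criterion}
Suppose that $M_n \to (X_0, X_0)$ in $\QF(S)$ and that $q_\pm(M_n) / \eps_n \to \mp q_0 \ne 0$ for some positive numbers $\eps_n \to 0$. If no $M_n$ is a local minimum point of $F_{\lambda(M_n)}$, then the conclusion of Theorem~\ref{M:A} holds for $S$.
\end{plem}
\begin{proof}
By Lemma~\ref{L:Fuchsian}, there is a closed ball $B$ around $X_0$ such that $B \times B \subseteq \mathcal{U}$ and $\VR > 0$ on $B \times B$ off the diagonal. The pairs $f^n = \eps_n^{-1/2} \lambda(M_n)$ converge to $f^0 = (\hor(-q_0), \hor q_0)$. Filling is an open condition, so $\lambda(M_n)$ fills for large $n$.

Let $P_n$ be any minimum point of $F_{\lambda(M_n)}$ on $B \times B$. Then
\begin{align*}
\VR(P_n) + \frac{\eps_n}{2} E_{f^n}(P_n) \le \frac{\eps_n}{2} E_{f^n}(X_0, X_0).
\end{align*}
Thus every limit point $P$ of $P_n$ lies on the diagonal and satisfies $E_{f^0}(P) \le E_{f^0}(X_0, X_0)$. By Proposition~\ref{P:ext}(b), $P = (X_0, X_0)$.

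Fix a large $n$. Then $M_n$ and all minimum points of $F_{\lambda(M_n)}$ on $B \times B$ are interior points, and $M_n$ is not a minimum point. By continuity, the same holds with $M_n$ replaced by any $M$ in a neighborhood $\mathcal{O}$ of $M_n$, and we may assume that $\lambda(M)$ fills for these $M$. Given $M \in \mathcal{O}$, let $M'$ be a minimum point of $F_{\lambda(M)}$ on $B \times B$. Proposition~\ref{P:critical} gives $\lambda(M') = \lambda(M)$. Consequently the isometry invariant
\begin{align*}
\VR + \frac12 \int |q_+| + \frac12 \int |q_-|
\end{align*}
equals $F_{\lambda(M)}$ at both $M$ and $M'$, and it is strictly smaller at $M'$.
\end{proof}

\section{Instability near the Fuchsian locus} \label{S:instability}

\subsection{Setup}

Until the last subsection, $S$ has genus two. Fix distinct points $b_4, b_5, b_6 \in \C$. For $b = (b_1, b_2, b_3)$, let $X(b)$ be the double cover of the Riemann sphere branched over $b_1, \dotsc, b_6$. Then $b$ is a local holomorphic coordinate on $\T(S)$. Every holomorphic quadratic differential on $X(b)$ is the pullback of exactly one of
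\begin{align}
q_{b,r} = \sum_{j=1}^3 r_j \frac{D(b_j)}{(z - b_j) D(z)} \, \dd z^2, \qquad D(z) = \prod_{j=4}^6 (z - b_j), \label{E:residues}
\end{align}
where $r = (r_1, r_2, r_3) \in \C^3$ is the vector of residues. Its squared Weil-Petersson norm is
\begin{align*}
N(b, r) = \int_{X(b)} \frac{|q_{b,r}|^2}{\rho}.
\end{align*}
Let $v$ be a smooth compactly supported function on $\C$ that vanishes at $b_4, b_5, b_6$. Since $\bar{\partial} (1/z)$ is $\pi$ times the Dirac mass,
\begin{align}
\int_{\C} q_{b,r} \, v_{\bar{z}} = - \pi \sum_{j=1}^3 r_j v(b_j). \label{E:pairing}
\end{align}

For $a$ near $b$, let $V(a, b) = \VR(X(a), X(b))$, and let $r^\pm$ be the residue vectors of $q_\pm(X(a), X(b))$. By~\eqref{E:variation} and~\eqref{E:pairing}, taking the double cover into account,
\begin{align}
\partial_{a_j} V = \pi r^+_j, \qquad \partial_{b_j} V = \pi r^-_j. \label{E:gradient}
\end{align}

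\subsection{The comparison of the two ends}

\begin{plem} \label{L:balance}
For fixed $b$, the map $a \mapsto r^-$ is a diffeomorphism from a neighborhood of $b$ onto a neighborhood of $0$. Moreover,
\begin{align}
\pi (r^+_j + r^-_j) = - (\partial_{b_j} N)(b, r^-) + O(|r^-|^3). \label{E:balance}
\end{align}
\end{plem}
\begin{proof}
Put $\xi = a - b$. By Lemma~\ref{L:Fuchsian},
\begin{align}
V(b + \xi, b) = \sum_{j,k} h_{j\bar{k}}(b) \xi_j \bar{\xi}_k + O(|\xi|^3), \label{E:Taylor}
\end{align}
where $h$ is a quarter of the Weil-Petersson metric. The remainder is smooth in $(b, \xi)$, so the expansion can be differentiated. By~\eqref{E:gradient},
\begin{align*}
\pi r^-_j = - \sum_k h_{j\bar{k}} \bar{\xi}_k + O(|\xi|^2),
\end{align*}
which proves the first claim. Lemma~\ref{L:Fuchsian} also gives $h(\xi, \xi) = N(b, r^-) + O(|\xi|^3)$. Hence the Hermitian form $N(b, \cdot)$ is $\pi^2$ times the form dual to $h$.

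The left side of~\eqref{E:balance} is the derivative of~\eqref{E:Taylor} in $b_j$ at fixed $\xi$, namely $(\partial_{b_j} h)(\xi, \xi) + O(|\xi|^3)$. The formula for the derivative of an inverse matrix turns this into the right side.
\end{proof}

For $z_* \in \C$, consider the differential
\begin{align*}
Q_{z_*} = \frac{(z - z_*)^2}{\prod_{j=1}^6 (z - b_j)} \, \dd z^2,
\end{align*}
and let $r(z_*)$ be its residue vector. The pullback of $Q_{b_1}$ has a zero of order four at the Weierstrass point over $b_1$. The following is proved in Appendices~\ref{AA:derivative} and~\ref{AA:nonzero}.

\begin{pprop} \label{P:nonzero}
The points $b_1, \dotsc, b_6$ can be chosen so that
\begin{align*}
c = (\partial_{b_1} N)(b, r(b_1)) \ne 0.
\end{align*}
\end{pprop}

From now on, we fix such a configuration. The constant $C$ and the constants implied by $\asymp$ will not depend on $\eps$.

\begin{pprop} \label{P:family}
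For every small $\eps > 0$, there are $M_\eps = (X(a), X(b))$ and $z_\eps \in \C$ such that
\begin{align*}
q_-(M_\eps) = \eps Q_{z_\eps}, \qquad r_1^+ = 0, \qquad |z_\eps - b_1| \asymp \sqrt{\eps}, \qquad |a - b| \le C \eps.
\end{align*}
Moreover, $q_\pm(M_\eps) / \eps \to \mp Q_{b_1}$ as $\eps \to 0$.
\end{pprop}
\begin{proof}
For $w$ in a bounded set, put $z_* = b_1 + \sqrt{\eps} \, w$. By Lemma~\ref{L:balance}, there is $a$, depending continuously on $w$, such that $r^- = \eps r(z_*)$ and $|a - b| \le C \eps$. We have $r_1^- = \eps^2 w^2 / \Pi$, where $\Pi = \prod_{j=2}^6 (b_1 - b_j)$. By~\eqref{E:balance},
\begin{align*}
\pi \eps^{-2} r_1^+ \longrightarrow - \pi w^2 / \Pi - c \quad \text{as} \ \eps \to 0,
\end{align*}
locally uniformly in $w$. The limit has a simple zero $w_0 \ne 0$. By the stability of winding numbers, $r_1^+$ vanishes at some $w$ with $|w - w_0| < |w_0| / 2$. This gives $M_\eps$ and $z_\eps$. The last claim follows from $r^+ = - r^- + O(\eps^2)$.
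\end{proof}

\subsection{The second variation}

\begin{pprop} \label{P:unstable}
For every small $\eps > 0$, the manifold $M_\eps$ is not a local minimum point of $F = F_{\lambda(M_\eps)}$.
\end{pprop}
\begin{proof}
Put $\tau = 1 / (b_1 - z_\eps)$, so that $|\tau|^2 \le C / \eps$. For small $s \in \C$, let $M(s)$ be obtained from $M_\eps$ by moving both $a_1$ and $b_1$ by $s \tau$. We estimate the three terms of $F(M(s))$ to second order in $s$. The constants in $O(|s|^3)$ may depend on $\eps$.

\emph{Renormalized volume.} The difference $a - b$ stays fixed along $M(s)$. By~\eqref{E:Taylor}, the second derivatives of $V$ in $b$ at fixed $\xi$ are $O(|\xi|^2)$. Since $|\xi|^2 |\tau|^2 \le C \eps$, we get from~\eqref{E:gradient} that
\begin{align}
\VR(M(s)) - \VR(M_\eps) \le 2 \pi \re (s \tau r_1^-) + C \eps |s|^2 + O(|s|^3). \label{E:volume}
\end{align}

\emph{A bound for extremal length.} Consider either end, with its differential $q$ and its first residue $r_1$. Let $v$ be a smooth compactly supported function that is holomorphic near the first branch point, equals $\tau$ there, and vanishes near the other five. For small $s$, the map $z \mapsto z + s v(z)$ is a diffeomorphism that realizes the required motion. It lifts to the double covers, and its Beltrami coefficient is $s v_{\bar{z}} / (1 + s v_z)$. By~\eqref{E:Dirichlet} and~\eqref{E:pairing}, half the extremal length in this end increases by at most
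\begin{align}
- 2 \pi \re (s \tau r_1) - 2 \re \left( s^2 \int_{\C} q \, v_z v_{\bar{z}} \right) + 2 |s|^2 \int_{\C} |q| |v_{\bar{z}}|^2 + O(|s|^3). \label{E:length}
\end{align}
We will use cutoff functions that equal $1$ near a given point, are supported in a given disc around it, and have arbitrarily small Dirichlet integral. Logarithmic cutoffs have these properties.

\emph{The upper end.} Here $r_1^+ = 0$, so $q_+$ is bounded near $a_1$. Take $v = \tau \chi_0$, where $\chi_0$ is such a cutoff at $a_1$. Both integrals in~\eqref{E:length} can be made less than $\eps$ in absolute value. So~\eqref{E:length} is at most $4 \eps |s|^2 + O(|s|^3)$.

\emph{The lower end.} Write $q_- = (z - z_\eps)^2 k(z) \, \dd z^2$, where $k = \eps / \prod_{j=1}^6 (z - b_j)$. Then $|k(z_\eps)| \asymp \sqrt{\eps}$. Take
\begin{align*}
v = \frac{\chi \chi_1}{z - z_\eps}.
\end{align*}
Here $\chi_1$ does not depend on $\eps$, equals $1$ near $b_1$, and is supported in a disc containing no other branch point. The function $1 - \chi$ is a logarithmic cutoff at $z_\eps$, supported in the disc $D_\eps$ of radius $|z_\eps - b_1| / 2$ around $z_\eps$.

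Outside $D_\eps$, the derivative $v_{\bar{z}}$ is supported where $\dd \chi_1 \ne 0$. There $|q_-| \le C \eps$ and $|\dd v| \le C$, so this region contributes at most $C \eps$ to each integral in~\eqref{E:length}. On $D_\eps$, we have
\begin{align*}
|q_-| |v_{\bar{z}}|^2 = |k| |\chi_{\bar{z}}|^2, \qquad q_- v_z v_{\bar{z}} = k \chi_z \chi_{\bar{z}} - \frac{k}{z - z_\eps} \, \partial_{\bar{z}} \left( \frac{\chi^2 - 1}{2} \right).
\end{align*}
The terms that are quadratic in $\dd \chi$ have integrals less than $\eps$ in absolute value, if the Dirichlet integral of $\chi$ is small enough. The last term does not become small. Since $\chi^2 - 1$ has compact support in $D_\eps$ and equals $-1$ at $z_\eps$, Cauchy's formula gives
\begin{align*}
\int_{D_\eps} \frac{k}{z - z_\eps} \, \partial_{\bar{z}} \left( \frac{\chi^2 - 1}{2} \right) = \frac{\pi}{2} k(z_\eps).
\end{align*}
So~\eqref{E:length} is at most $- 2 \pi \re (s \tau r_1^-) + \pi \re (k(z_\eps) s^2) + C \eps |s|^2 + O(|s|^3)$.

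Adding the two ends to~\eqref{E:volume}, we obtain
\begin{align*}
F(M(s)) - F(M_\eps) \le \pi \re \left( k(z_\eps) s^2 \right) + C \eps |s|^2 + O(|s|^3).
\end{align*}
For small $\eps$, we have $\pi |k(z_\eps)| > C \eps$. If $s$ is small and $k(z_\eps) s^2$ is real and negative, the right side is negative.
\end{proof}

\subsection{Arbitrary genus}

A closed surface of genus $g \ge 2$ is an unbranched cover of degree $g - 1$ of a surface of genus two. Under this cover, Schwarzian derivatives and measured foliations pull back, while renormalized volume and extremal length are multiplied by $g - 1$. Hence the lift of $M_\eps$ is not a local minimum point of its own functional. By Proposition~\ref{P:family}, the lifts satisfy the remaining hypotheses of Lemma~\ref{L:criterion} as $\eps \to 0$. This proves Theorem~\ref{M:A}.

\section{Closed leaves and reflection groups} \label{S:leaves}

We build the example of Theorem~\ref{M:B} in three steps: first two quadratic differentials, then two plane domains, and finally a group.

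A \emph{horizontal arc} is a compact subarc of a horizontal trajectory that contains no zero or pole. Suppose that a horizontal arc crosses two given curves transversally. Then every holomorphic quadratic differential that is close enough to the given one, on a neighborhood of the arc, has a nearby horizontal arc with the same property. We refer to this as \emph{stability}.

\subsection{Two quadratic differentials}

\begin{plem} \label{L:Laurent}
There are Laurent polynomials $\Phi_+$ and $\Phi_-$ with real coefficients such that the following two hold.
\begin{enumerate}
\item[(a)] $\Phi_+ + \Phi_-$ is a polynomial.
\item[(b)] Each of $\Phi_\pm(t) \, \dd t^2$ has a horizontal arc in $\{ 0 < |t| < 1 \}$ that enters the upper half-plane through the positive real axis and leaves it through the negative real axis, both times transversally.
\end{enumerate}
\end{plem}
\begin{proof}
The ellipses with foci $\pm 1$ are closed horizontal trajectories of $\dd s^2 / (1 - s^2)$. We push this differential forward by the two maps
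\begin{align*}
h_-(s) = i s - 1, \qquad h_+(s) = i (2s - s^3) + (1 - s^2)^2 - 1.
\end{align*}
Both satisfy $h_\pm(-\bar{s}) = \overline{h_\pm(s)}$. On $[-1, 1]$, the derivative $h_+'$ does not vanish, $\im h_+$ has the sign of $s$, and $\re h_+$ is strictly decreasing in $|s|$. Hence $h_+$ is univalent near the closed region $E$ bounded by a thin ellipse with foci $\pm 1$.

Let $\varphi_\pm \, \dd t^2$ be the two push-forwards. Then $\varphi_+$ is meromorphic near $h_+(E)$, and $\varphi_-(t) = -1 / (1 + (t+1)^2)$. Both have simple poles at $-1 \pm i$ and no other poles. At $s = \pm 1$ we have $h_+ = h_-$ and $h_+' = - h_-'$. So the residues are opposite, and $\varphi_+ + \varphi_-$ is holomorphic near $h_+(E)$.

The Jordan curve $\gamma_+ = h_+(\partial E)$ is a closed trajectory of $\varphi_+ \, \dd t^2$. Let $\gamma_-$ be an ellipse with foci $-1 \pm i$ that surrounds $h_+(E)$; it is a closed trajectory of $\varphi_- \, \dd t^2$. Both curves surround $0 = h_+(0)$ and are symmetric under conjugation. Each crosses the real axis orthogonally, once on either side of $0$.

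By Runge's theorem, $\varphi_+ + \varphi_-$ is approximated near $h_+(E)$ by a polynomial $P$. The poles of $\varphi_-$ and the point $0$ all lie inside $\gamma_+$. So $\varphi_-$ is approximated, near the closed annulus between $\gamma_+$ and $\gamma_-$, by a Laurent polynomial $\Phi_-$. Averaging with the conjugates, we may take the coefficients of $P$ and $\Phi_-$ to be real. Put $\Phi_+ = P - \Phi_-$. Then $\Phi_\pm$ is as close as we wish to $\varphi_\pm$ near $\gamma_\pm$, and stability gives the arcs. Rescaling $t$ moves them into the unit disc.
\end{proof}

\subsection{Two plane domains}

For $L > 0$, let $G_L$ be the group generated by the inversions in the circles $|Z| = 1$ and $|Z| = e^L$. We call these circles the \emph{mirrors}.

\begin{plem} \label{L:domains}
For some $L > 0$, there are $G_L$-invariant Jordan domains $\Omega^0_\pm \subseteq \C \setminus \{0\}$ such that the following two hold.
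\begin{enumerate}
\item[(a)] The closures of $\Omega^0_\pm$ meet only at $0$ and $\infty$. Their complement consists of two \emph{gaps}, each of the form $\{ \beta_1(|Z|) < \arg Z < \beta_2(|Z|) \}$ with continuous $\beta_1 < \beta_2$.
\item[(b)] The Schwarzian derivative of a conformal map from $\Omega^0_\pm$ onto a disc has a horizontal arc that crosses both mirrors transversally.
\end{enumerate}
\end{plem}
\begin{proof}
Let $\omega > 0$ be large, and put $L = \pi / \omega$. We use the coordinates $Z = e^W$ and $t = e^{i \omega W}$. Write $\Phi_\pm \, \dd t^2 = p_\pm \, \dd W^2$, so that
\begin{align*}
p_\pm = - \omega^2 t^2 \Phi_\pm(t) = \sum_n p_{\pm, n} t^n.
\end{align*}
Define entire functions of $W$ by
\begin{align*}
\kappa_\pm = - p_{\pm, 0} W + \sum_{n \ne 0} \frac{i \, p_{\pm, n}}{n \omega (1 + n^2 \omega^2)} \, t^n, \qquad k_\pm = \kappa_\pm + W - \frac{i \pi}{2}.
\end{align*}
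Then $k_\pm''' - k_\pm' = p_\pm - 1$, that is,
\begin{align}
(k_\pm''' - k_\pm') \, \dd W^2 = \left( \Phi_\pm + \frac{1}{\omega^2 t^2} \right) \dd t^2. \label{E:linear}
\end{align}
For large $\omega$, the arcs of Lemma~\ref{L:Laurent} persist for the right side of~\eqref{E:linear}, and they lie in $\{ e^{-\pi \omega} < |t| < 1 \}$. They therefore lift to arcs in the strip $0 < \im W < \pi$ that cross the lines $\re W = 0$ and $\re W = L$ transversally.

By Lemma~\ref{L:Laurent}(a), $\kappa_+ + \kappa_-$ is a polynomial in $t$ of fixed degree whose coefficients are $O(1/\omega)$. So for large $\omega$,
\begin{align}
\im (k_+ + k_-) < -1 \ \text{ if } \im W = 0, \qquad \im (k_+ + k_-) > 1 \ \text{ if } \im W = \pi. \label{E:gap}
\end{align}
Fix such an $\omega$.

Let $U_\pm = W + \eps k_\pm$. The derivatives $k_\pm'$ are periodic, so for small $\eps > 0$ we have $\re U_\pm' > 0$ on the strip $-1 < \im W < \pi + 1$. Hence $U_\pm$ is univalent there. Let $D_\pm$ be the subset of this strip where $0 < \im U_\pm < \pi$. It is mapped by $U_\pm$ onto the strip $0 < \im U < \pi$, and it is bounded by the two graphs
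\begin{align*}
\im W = - \eps \im k_\pm(x) + O(\eps^2), \qquad \im W = \pi - \eps \im k_\pm(x + i \pi) + O(\eps^2),
\end{align*}
where $x = \re W$. The function $\im U_\pm$ is invariant under the reflections in $\re W = 0$ and $\re W = L$, because the coefficients $p_{\pm, n}$ are real.

Let $\Omega^0_+ = \exp D_+$, and let $\Omega^0_-$ be the complex conjugate of $\exp D_-$. These domains are $G_L$-invariant, and~\eqref{E:gap} gives~(a) for small $\eps$.

The map $Z \mapsto \exp U_\pm(\log Z)$ sends $\exp D_\pm$ conformally onto a half-plane. In the coordinate $W$, its Schwarzian derivative is
\begin{align*}
\left( \mathcal{S}(U_\pm) - \tfrac12 (U_\pm')^2 + \tfrac12 \right) \dd W^2 = \left( \eps (k_\pm''' - k_\pm') + O(\eps^2) \right) \dd W^2,
\end{align*}
where $\mathcal{S}$ denotes the Schwarzian derivative in $W$. Stability gives~(b) for small $\eps$.
\end{proof}

\subsection{Necklaces}

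We now fill the gaps with limit set, using the classical reflection groups of closed chains of circles (see, e.g.,~\cite{Mas88}).

In each gap, choose a smooth embedded arc that runs from the inner mirror to the outer one through the annulus between them, and is radial near its ends. Cover it by a chain of small discs as in Lemma~\ref{L:chain}. Together with the discs $\{ |Z| < 1 \}$ and $\{ |Z| > e^L \}$, the two chains form a closed necklace of $m$ discs. Consecutive discs are orthogonal, and all other pairs have disjoint closures. Once the arcs are chosen, $m$ can be any sufficiently large number, the small discs are then disjoint from $\Omega^0_\pm$, and their radii can be made to tend to zero as $m \to \infty$.

Let $\hat{\Gamma}$ be the group generated by the inversions in the $m$ circles. By Poincar\'e's polyhedron theorem, it is a quasi-Fuchsian realization of the reflection group of a right-angled $m$-gon. The complement of the open discs consists of two polygons, whose orbits are the two components $\Omega_\pm$ of the domain of discontinuity.

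Take $m = 2g + 2$, and send the generators alternately to the two generators of $(\mathbb{Z}/2)^2$. The kernel $\Gamma$ is torsion-free and orientation-preserving, and it has Euler characteristic $4 - m = 2 - 2g$. Thus $M = \mathbb{H}^3 / \Gamma$ is quasi-Fuchsian of genus $g$.

\begin{proof}[Proof of Theorem~\ref{M:B}]
The part of $\Omega^0_\pm$ between the mirrors lies in the corresponding polygon. Since $G_L \subseteq \hat{\Gamma}$, it follows that $\Omega^0_\pm \subseteq \Omega_\pm$. On the other hand, every disc of the necklace contains a limit point, namely a fixed point of the product of its inversion with that of a disjoint disc.

Let the two arcs become dense in the parts of the gaps between the mirrors, and let the radii tend to zero. Then every point of $\partial \Omega^0_\pm$ is approached by limit points. Hence $\Omega_\pm \to \Omega^0_\pm$ in the sense of Carath\'eodory. By the kernel theorem (Theorem~1.8 of~\cite{Pom92}), the normalized Riemann maps converge locally uniformly, and so do their Schwarzian derivatives.

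By Lemma~\ref{L:domains}(b) and stability, we can therefore fix the two arcs so that, for every sufficiently large $g$, each of $q_\pm(M)$ has a horizontal arc in $\Omega_\pm$ crossing both mirrors transversally. In particular, $M$ is not Fuchsian.

The inversions in the mirrors preserve $\Omega_\pm$, so they preserve the horizontal foliation of $q_\pm(M)$. A leaf that crosses a mirror transversally is then orthogonal to it, and is preserved by the inversion. So in each of $\Omega_\pm$ there is a regular leaf preserved by both inversions, and hence by $\gamma \colon Z \mapsto e^{2L} Z$. A power of $\gamma$ lies in $\Gamma$. The two leaves thus project to closed leaves of $\lambda_+(M)$ and $\lambda_-(M)$. They are simple, so both represent a generator of the stabilizer in $\Gamma$ of the axis of $\gamma$. Hence they are isotopic, and their common isotopy class has intersection number zero with both foliations.
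\end{proof}

\begin{proof}[Proof of Corollary~\ref{M:C}]
The Dehn twist along the common core curve fixes both $\lambda_+(M)$ and $\lambda_-(M)$ in $\MF(S)$. It has infinite orbits in $\QF(S)$, and $\lambda$ is equivariant.
\end{proof}

\begin{prmrk}
The proof gives no explicit bound for the genus in Theorem~\ref{M:B}. The examples are obtained in a limit in which the genus tends to infinity, so they are consistent with the local filling theorem of~\cite{CM24}. We do not determine the image of $\lambda$; Theorem~\ref{M:B} shows that in large genus it contains nonzero pairs that do not fill.
\end{prmrk}

\appendix

\section{Lemmas and proofs}

\subsection{The derivative of the Weil-Petersson norm} \label{AA:derivative}

In the setup of Section~\ref{S:instability}, let $X = X(b)$, and let $p \in X$ be the point over $b_1$. Use $\zeta = \sqrt{z - b_1}$ as a coordinate at $p$. Let $q$ be the pullback of $Q_{b_1}$, and write $\|q\| = |q| / \rho$.

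\begin{plem} \label{L:derivative}
Let $u$ be the solution of $(2 - \Delta) u = \|q\|^2$ on $X$. Then
\begin{align*}
(\partial_{b_1} N)(b, r(b_1)) = - 2 \pi \, u_{\zeta \zeta}(p).
\end{align*}
\end{plem}
\begin{proof}
Since $r_1 = 0$, the rational differential~\eqref{E:residues} does not change when $b_1$ moves with $r$ fixed. Only the metric $e^{2\sigma} |\dd z|^2$ changes. Let $\psi = \partial_{b_1} \sigma$ at fixed $z$. Then the derivative in question is $-2 \int_X \|q\|^2 \psi \, \dd a$.

The function $\psi$ is smooth on $X \setminus \{p\}$, and differentiating the curvature equation gives $\Delta \psi = 2 \psi$ there. Near $p$ the metric is $e^{2\phi} |\dd \zeta|^2$, where $\phi$ is smooth in $(b_1, \zeta)$ and even in $\zeta$. From $\sigma = \phi - \frac12 \log |z - b_1| - \log 2$, we get
\begin{align*}
\psi = \frac{1}{4 \zeta^2} + \left( \phi_{b_1} - \frac{\phi_\zeta}{2 \zeta} \right).
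\end{align*}
The term in parentheses is bounded, and so is its radial derivative. Green's formula gives
\begin{align*}
\int_X \|q\|^2 \psi \, \dd a = \lim_{\delta \to 0} \int_{|\zeta| = \delta} \left( \psi \, \partial_{|\zeta|} u - u \, \partial_{|\zeta|} \psi \right) |\dd \zeta|.
\end{align*}
The bounded term contributes nothing to the limit. Against $1 / (4 \zeta^2)$, only the Taylor term $\frac12 u_{\zeta\zeta}(p) \zeta^2$ of $u$ contributes, and it gives $\pi u_{\zeta\zeta}(p)$.
\end{proof}

\subsection{A proof of Proposition~\ref{P:nonzero}} \label{AA:nonzero}

Fix distinct $b_1, b_2, b_3$, and let $b_4, b_5, b_6$ be the cube roots of $R^3$, where $R \to \infty$. Call the resulting surface $X_R$. Let $T$ be the once-punctured torus $y^2 = \prod_{j=1}^3 (z - b_j)$, and let $p_j \in T$ be the point over $b_j$. The parts of $X_R$ and $T$ over $\{ |z| < R \}$ are naturally identified. The surfaces $X_R$ degenerate to two tori joined at a node, so their hyperbolic metrics converge smoothly on compact subsets of $T$ to the complete hyperbolic metric of $T$~\cite{Wol90}.

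Fix $j \in \{1, 2, 3\}$. The differentials $q_R = - R^3 Q_{b_j}$ converge on compact subsets of $T$ to
\begin{align*}
q_\infty = \frac{(z - b_j)^2}{(z - b_1)(z - b_2)(z - b_3)} \, \dd z^2,
\end{align*}
which has a pole of order four at the puncture. Let $u_R$ solve $(2 - \Delta) u_R = \|q_R\|^2$ on $X_R$, and fix $x \in T$.

The Green function of $2 - \Delta$ on $\mathbb{H}^2$ is at least $c_0 e^{-2d}$ at distance $d$, for some $c_0 > 0$. Hence $u_R > 0$, and Fatou's lemma gives
\begin{align*}
\liminf_{R \to \infty} u_R(x) \ge c_0 \int_T e^{-2 d(x, \cdot)} \|q_\infty\|^2 \, \dd a = \infty.
\end{align*}
The integral diverges because $\|q_\infty\|$ grows exponentially in the height of the cusp, while $e^{-2d}$ and the area form decay only polynomially. By the Harnack inequality and elliptic estimates, every sequence $R \to \infty$ has a subsequence along which $u_R / u_R(x)$ converges smoothly on compact sets. The limit is a positive solution $u$ of $\Delta u = 2u$ on $T$ with $u(x) = 1$.

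Such a solution is unique. Indeed, let $\tau$ be the usual upper half-plane coordinate of the cusp. By the Harnack inequality, $u$ grows at most polynomially in $\im \tau$. Its Fourier expansion then has the form
\begin{align*}
u = A (\im \tau)^2 + B (\im \tau)^{-1} + (\text{exponentially decaying terms}).
\end{align*}
By the maximum principle, a solution of this form with $A = 0$ vanishes identically. So $A \ne 0$, and two positive solutions are proportional. In particular, $u_R / u_R(x) \to u$, and $u$ does not depend on $j$.

Let $\Theta = (u_{zz} - 2 \sigma_z u_z) \, \dd z^2$ be the $(2,0)$-part of the Hessian of $u$. The equations $u_{z\bar{z}} = \rho u / 2$ and $\sigma_{z\bar{z}} = \rho / 4$ show that $\Theta$ is holomorphic. In the cusp, $\Theta = (-\frac32 A + o(1)) \, \dd \tau^2$, so $\Theta$ has a double pole at the puncture. It therefore has exactly two zeros on the torus, counted with multiplicity, and it cannot vanish at all of $p_1, p_2, p_3$.

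After relabeling, we may assume that $\Theta(p_1) \ne 0$, and we take $j = 1$. The function $u_R$ is invariant under the hyperelliptic involution, so $p_1$ is a critical point of it. Thus $(u_R)_{\zeta\zeta}(p_1) / u_R(x)$ converges to the coefficient of $\Theta$ at $p_1$, and it is nonzero for large $R$. Lemma~\ref{L:derivative} completes the proof.

\subsection{Chains of discs}

\begin{plem} \label{L:chain}
Let $\beta$ be a smooth embedded arc in $\{ 1 \le |Z| \le e^L \}$ that joins the two mirrors, meets them only at its ends, and is radial near its ends. Extend it radially to infinity at the outer end. For every large $n$, there are discs $B_1, \dotsc, B_n$ centered on $\beta$, with a common radius tending to zero as $n \to \infty$, such that the following holds. In the list
\begin{align*}
\{ |Z| < 1 \}, \ B_1, \ \dotsc, \ B_n, \ \{ |Z| > e^L \},
\end{align*}
consecutive discs are orthogonal and all other pairs have disjoint closures.
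\end{plem}
\begin{proof}
For small $\delta > 0$, place the first center on $\beta$ at $|Z| = \sqrt{1 + \delta^2}$. Place each later center at the first point further along $\beta$ at distance $\sqrt{2} \, \delta$ from the previous one. The $n$-th center depends continuously on $\delta$. For large $n$, the intermediate value theorem gives a $\delta = O(1/n)$ for which it lies at $|Z| = \sqrt{e^{2L} + \delta^2}$.

The discs of radius $\delta$ with these centers satisfy the orthogonality conditions. Since $\beta$ is smooth and embedded, non-consecutive centers are at distance at least $(2\sqrt{2} - o(1)) \delta > 2 \delta$. Since $\beta$ is radial near its ends, only $B_1$ meets the inner mirror and only $B_n$ meets the outer one.
\end{proof}

\end{document}
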